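\documentclass[a4paper,12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem,hyperref}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\fac}{fac}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\Ss}{SS}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
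\newcommand{\g}{\mathfrak g}
\newcommand{\br}{\mathbf r}
\newcommand{\bff}{\mathbf f}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bR}{\mathbf R}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fT}{\mathfrak T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\st}{\mathrm s}
\newcommand{\tV}{\widetilde V}
\newcommand{\xin}{x_{i,\mathrm{in}}}
\newcommand{\xout}{x_{i,\mathrm{out}}}
\newcommand{\Htop}{H^{\mathrm{BM}}_{\mathrm{top}}}

\title{Homology of quiver varieties with multiplicities and representations of symmetrisable Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We realise the integrable highest-weight representations of any symmetrisable Kac--Moody algebra, and their tensor products, on the integral top Borel--Moore homology of quiver varieties with multiplicities. This lifts the crystal isomorphism of Hoskins--Jackson--Vernet to the representations themselves. The Hecke correspondences are not proper, so we replace convolution by Radon transforms acting on lagrangian cycles. We also show that these quiver varieties are quasi-projective.
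\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\g$ be a Kac--Moody algebra and $\lambda$ a dominant integral weight. When $\g$ is symmetric, Nakajima constructed the irreducible module $L(\lambda)$ on the top Borel--Moore homology of nilpotent quiver varieties, with the Chevalley generators acting through Hecke correspondences \cite{Nak98}. The irreducible components of these varieties form the crystal of $L(\lambda)$ \cite{Sai02}. There are similar constructions for tensor products \cite{Nak01,Mal03}.

A \emph{symmetrisable} Cartan matrix is encoded by a quiver with multiplicities, whose representations consist of modules over truncated polynomial rings \cite{GLS17}. Geiss--Leclerc--Schr\"oer obtained the crystal $B(\infty)$ in this setting \cite{GLS18}. Hoskins--Jackson--Vernet \cite{HJV26} then defined nilpotent quiver varieties with multiplicities, as algebraic spaces, and proved that their components form the crystal of $L(\lambda)$. They ask whether $L(\lambda)$ itself can be built from the Borel--Moore homology of these spaces. The obstacle they point out is the absence of a proper pushforward: the projective spaces in Nakajima's correspondences are replaced by their jet schemes.

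In this paper we give such a construction, for every symmetrisable $\g$, every symmetriser and every $\lambda$. It is defined over $\Z$ and extends to tensor products.

\paragraph*{Main results}
Fix a quiver with multiplicities $(Q,\bfm)$ without loops, with vertex set $I$ and Kac--Moody algebra $\g$. Fix a framing vector $\bff$ and put $\lambda=\sum_if_i\varpi_i$. For a rank vector $\br$, let $\bR_\br$ be the space of framed representations of the doubled quiver. It has an action of a group $G_\br$, non-reductive in general, with moment map $\mu$. Let $\Lambda_\br^\st\subset\bR_\br^\st$ be the stable loci of \cite{HJV26}; definitions are recalled in Section~\ref{S:moduli}.

In \cite[Thm.~A]{HJV26}, a quotient scheme is constructed for a dense open subset of each component of $\Lambda_\br^\st$. Our first result treats the whole stable locus.

\begin{main}\label{A}
Over any algebraically closed field, $\bR_\br^\st$ is a Zariski-locally trivial principal $G_\br$-bundle over a smooth quasi-projective variety. Hence $\fM_\br:=\mu^{-1}(0)^\st/G_\br$ is a smooth quasi-projective symplectic variety, and $\fL_\br:=\Lambda_\br^\st/G_\br$ is a closed subvariety of it.
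\end{main}

We now work over $\C$. Let $\cZ_\br$ be the group of lagrangian cycles in $\fM_\br$ which are invariant under the torus rescaling the arrows, and let $\cZ=\bigoplus_\br\cZ_\br$. Keeping only the components which lie in $\fL_\br$ defines a restriction map
\[
\rho\colon\cZ\longrightarrow\bigoplus_\br\Htop(\fL_\br,\Z).
\]
Every element of $\cZ$ comes from the characteristic cycle of a constructible function. We define Hecke operators $E_i,F_i$ on $\cZ$ by integrating such functions over Hecke modifications at $i$, with respect to the Euler characteristic. This needs no properness. The key point is that the contributions from infinity never turn an unstable cycle into a stable one (Lemma~\ref{L:local} and Proposition~\ref{P:operators}).

\begin{main}\label{B}
\begin{enumerate}[label=\emph{\roman*)}]
\item The operators $E_i,F_i$ make $\cZ\otimes\C$ an integrable $\g$-module, in which $\cZ_\br$ has weight $\lambda-\sum_ir_i\alpha_i$. Their divided powers preserve $\cZ$.
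\item The class of the point $\fM_{\mathbf 0}$ generates a copy of $L_\Z(\lambda)$ in $\cZ$, and $\rho$ restricts to an isomorphism
\[
L_\Z(\lambda)\overset{\sim}{\longrightarrow}\bigoplus_\br\Htop(\fL_\br,\Z).
\]
\item For the resulting action on homology, the crystal operators $\tilde e_i,\tilde f_i$ of \cite{HJV26} are the leading terms of the Chevalley generators. For each component $Z$,
\begin{align*}
F_i[Z]&\in\pm(\varepsilon_i(Z)+1)[\tilde f_iZ]+\textstyle\sum_{\varepsilon_i(Z')>\varepsilon_i(Z)+1}\Z[Z'],\\
E_i[Z]&\in\pm(\varphi_i(Z)+1)[\tilde e_iZ]+\textstyle\sum_{\varepsilon_i(Z')>\varepsilon_i(Z)-1}\Z[Z'].
\end{align*}
\end{enumerate}
\end{main}

A decomposition $\bff=\bff^1+\dots+\bff^n$ gives weights $\lambda^1,\dots,\lambda^n$ and a lagrangian subvariety $\fT_\br\subset\fM_\br$ (Definition~\ref{D:T}), equal to $\fL_\br$ when $n=1$. Define $\rho$ as before, using $\fT_\br$.

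\begin{main}\label{Cthm}
There is a canonical $\g$-equivariant embedding of $L_\Z(\lambda^n)\otimes\dots\otimes L_\Z(\lambda^1)$ into $\cZ$, whose composition with $\rho$ is an isomorphism
\[
L_\Z(\lambda^n)\otimes\dots\otimes L_\Z(\lambda^1)\overset{\sim}{\longrightarrow}\bigoplus_\br\Htop(\fT_\br,\Z).
\]
The formulas of Theorem~\ref{B}~iii) hold for the components of $\fT_\br$.
\end{main}

Theorem~\ref{B} differs from Nakajima's theorem in two ways. First, the operators are not given by the usual convolution formula. That formula fails already for $\mathfrak{sl}_2$, however one defines the pushforward (Example~\ref{E:nogo}). Second, the copy of $L_\Z(\lambda)$ in $\cZ$ need not be supported on the $\fL_\br$ (Example~\ref{E:Kronecker}). To act on a homology class, one takes its unique lift to that copy, applies the Hecke operator, and restricts.

\paragraph*{Relation to other works}
We use the structure of crystal components from \cite{GLS18}, and we use \cite[Thm.~B]{HJV26} for the number of components of $\fL_\br$.

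The closest result in the symmetrisable case is due to Fei \cite{Fei26}. He constructs bases of $U_\Z^-$ and $L_\Z(\lambda)$ indexed by crystal components, by lifting modules to $\C((t))$ and taking monodromy traces on their flag varieties. This generalises Lusztig's semicanonical basis. Our construction generalises the homological one, and takes place on the complex varieties themselves. Fei also disproves the Support Conjecture of \cite{GLS18}, so generic values of convolution functions on preprojective modules cannot replace our microlocal multiplicities; see also \cite{Shi26}. Symmetrisable representations have been realised on other spaces, using quivers with automorphisms \cite{LWX24} or with potential \cite{VV23,COZZ26}.

Several of our tools come from the case $\bfm=\mathbf 1$. There, characteristic cycles relate Lusztig's sheaves to top homology and to Nakajima's operators, by work of Hennecart \cite{Hen24} and Fang--Lan \cite{FL25}. Defining $E_i$ after a Fourier transform which makes $i$ a source is an idea of Zheng \cite{Zhe14}; see also \cite{FLX23}. On functions, $F_i$ is the convolution operator of \cite{Lus91,GLS16}. Our surjectivity argument follows \cite{Lus00}, and the proof of Theorem~\ref{A} adapts the maps to Grassmannians in \cite{Lus98,ST11}.

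\paragraph*{Notation and conventions}
The base field $k$ is algebraically closed, and $k=\C$ outside Sections~\ref{S:framed} and~\ref{S:qp}. Varieties may be reducible. We write $U_\Z^-$ for the ring generated by the divided powers $F_i^{(c)}$ in $U(\g)$, and $L_\Z(\lambda)=U_\Z^-v_\lambda$, where $v_\lambda$ is a highest-weight vector.

Free submodules of a free $k[\epsilon]/(\epsilon^m)$-module $P$ of rank $N$ are direct summands. Those of rank $d$ form the jet Grassmannian $\Gr(d,P)$. It is an iterated affine bundle over an ordinary Grassmannian, so its Euler characteristic is $\binom Nd$.

\section{Prerequisites on quiver moduli}\label{S:moduli}

This section fixes notation and states what we need from \cite{GLS17,GLS18} and \cite[\S2]{HJV26}.

\subsection{Framed representations and moment maps}\label{S:framed}

Put $k_i=k[\epsilon]/(\epsilon^{m_i})$ and $m_{ij}=\gcd(m_i,m_j)$. The ring $k_{ij}=k[\epsilon]/(\epsilon^{m_{ij}})$ embeds in $k_i$ by $\epsilon\mapsto\epsilon^{m_i/m_{ij}}$. For $i\neq j$, the Cartan entry $c_{ij}=\langle h_i,\alpha_j\rangle$ is $-m_j/m_{ij}$ times the number of edges between $i$ and $j$.

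Let $V_i=k_i^{r_i}$ and $W_i=k_i^{f_i}$, with direct sums $V$ and $W$. Join each $i\in I$ by one edge to a new vertex $i'$, with $m_{i'}=m_i$ and $V_{i'}=W_i$. Every edge of the enlarged graph gives two opposite arrows $h,\bar h$, with signs $\sgn(\bar h)=-\sgn(h)$. Set
\[
R_h=\Hom_{k_{ij}}(V_i,V_j)\ \text{ for }h\colon i\to j,\qquad
\bR=\bigoplus_hR_h,\qquad G=\prod_{i\in I}\GL_{k_i}(V_i).
\]
We add the subscript $\br$ when needed. The framing components of $x\in\bR$ are written $s\colon W\to V$ and $t\colon V\to W$. The top coefficient of the $k_{ij}$-linear trace pairs $R_h$ perfectly with $R_{\bar h}$, and $\omega(x,y)=\sum_h\sgn(h)\langle x_h,y_{\bar h}\rangle$ is a symplectic form.

For $i\in I$, the $k_i$-module $\tV_i=\bigoplus_{h\colon i\to j}k_i\otimes_{k_{ij}}V_j$ is free. Its rank $\tilde r_i$ does not depend on $r_i$, and
\begin{equation}\label{eq:weight}
\tilde r_i-2r_i=\Big\langle h_i,\lambda-\sum_jr_j\alpha_j\Big\rangle.
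\end{equation}
The arrows leaving and entering $i$ amount to $k_i$-linear maps $\xout\colon V_i\to\tV_i$ and $\xin\colon\tV_i\to V_i$. On the summand indexed by $h\colon i\to j$, with $e=m_i/m_{ij}$, they are
\[
v\mapsto\sum_{p=0}^{e-1}\epsilon^p\otimes x_h(\epsilon^{e-1-p}v),\qquad
a\otimes v\mapsto\sgn(\bar h)\,a\,x_{\bar h}(v).
\]
The form $\omega$ pairs these two maps by the top coefficient of the $k_i$-linear trace. The moment map is $\mu(x)=(\xin\xout)_{i\in I}$.

Given submodules $N_j\subset V_j$, define $\widetilde N_i\subset\tV_i$ in the same way. The arrows incident to $i$ preserve the family $(N_j)$ if and only if
\begin{equation}\label{eq:sub}
\xout(N_i)\subset\widetilde N_i\quad\text{and}\quad\xin(\widetilde N_i)\subset N_i.
\end{equation}
A point $x$ is \emph{stable} if it preserves no non-zero family of submodules $(N_j)$ with $N_{i'}=0$ for all $i\in I$. The $N_j$ need not be free. In other words, $\Ker t$ contains no non-zero subrepresentation of $V$. Stability forces every $\xout$ to be injective.

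\subsection{Crystal components}

Fix $\bff=\bff^1+\dots+\bff^n$. This gives $W=\bigoplus_aW^a$ and components $s^a,t^a$ of $s,t$. Add to $Q$ vertices $\infty_1,\dots,\infty_n$ of multiplicity one, with $f_i^a$ arrows $\infty_a\to i$. Then $\bR$ is also the space of representations of the double of this quiver which have rank one at each $\infty_a$.

A point of $\mu^{-1}(0)$ is \emph{E-filtered} if this representation has a filtration whose subquotients are each free of rank one at a single vertex. Arrows strictly lower such a filtration. In particular, cycles through $\infty_a$ act by zero, so the preprojective relation at $\infty_a$ holds automatically. For any vertex $i$ of this quiver, let $\fac_i(x)$ be the cokernel of the incoming map. Let $K_i(x)$ be the subrepresentation obtained by replacing the module at $i$ by the image of that map.

\begin{proposition}[{\cite[Thm.~4.1, Prop.~4.4]{GLS18}, \cite[\S2.4]{HJV26}}]\label{P:GLS}
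Let $Z\subset\mu^{-1}(0)$ be closed and irreducible, with a dense set of E-filtered points. Then $\dim Z\le\frac12\dim\bR$. If equality holds, then $Z$ is lagrangian, and for general $x\in Z$ and every vertex $i$, the module $\fac_i(x)$ is free and $K_i(x)$ is E-filtered.
\end{proposition}

When equality holds we call $Z$ a \emph{crystal component}, and write $\varepsilon_i(Z)$ for the generic rank of $\fac_i$. For $n=1$, the union of the crystal components is $\Lambda_\br$.

Let $i\in I$ and $c\ge0$. Let $Y\subset\mu^{-1}(0)\subset\bR_\br$ be closed, irreducible and $G$-invariant, with $\fac_i=0$ generically. Define $\eta_i^c(Y)\subset\bR_{\br+c\alpha_i}$ as the closure of
\[
\{x\in\mu^{-1}(0)\mid\fac_i(x)\simeq k_i^c,\ K_i(x)\in Y\}.
\]

\begin{lemma}[{cf.\ \cite[\S3]{GLS18}}]\label{L:eta}
The variety $\eta_i^c(Y)$ is irreducible, and it has half the ambient dimension if and only if $Y$ does. It is a crystal component if and only if $Y$ is. Every crystal component with $\varepsilon_i=c$ is $\eta_i^c(Y)$ for a unique $Y$.
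\end{lemma}

\begin{proof}
The displayed set is a homogeneous fibration over $\Gr(r_i,k_i^{r_i+c})$, via $\Ima\xin$. Its fibre is a vector bundle over $Y\cap\{\fac_i=0\}$, with fibres $\Hom_{k_i}(k_i^c,\Ker\xin)$. So it is irreducible of dimension $\dim Y+m_ic\tilde r_i$. Also $\frac12\dim\bR$ increases by $m_ic\tilde r_i$.

If $K_i(x)$ is E-filtered then so is $x$, so $\eta_i^c$ preserves crystal components. Conversely, let $Z$ be a crystal component with $\varepsilon_i(Z)=c$. Let $Y$ be the closure of the orbits of the $K_i(x)$, for general $x\in Z$. Its E-filtered points are dense, and $Z\subset\eta_i^c(Y)$. The dimension bound forces $Y$ to be a crystal component and $Z=\eta_i^c(Y)$. This recipe always recovers $Y$ from $\eta_i^c(Y)$, which gives the remaining claims.
\end{proof}

The crystal operators are $\tilde f_i\eta_i^c(Y)=\eta_i^{c+1}(Y)$ and $\tilde e_i\eta_i^c(Y)=\eta_i^{c-1}(Y)$, with $\eta_i^{-1}(Y)=0$. We put $\varphi_i(Z)=\varepsilon_i(Z)+\tilde r_i-2r_i$ for $Z\subset\bR_\br$.

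\section{Construction of the quiver varieties}

We first prove Theorem~\ref{A}. We then define the tensor product varieties and bound their number of components from below.

\subsection{Quasi-projectivity}\label{S:qp}

By a \emph{word} we mean a composable product of arrows of the double of $Q$ and of the operators $\epsilon$ on the $V_i$.

\begin{proof}[Proof of Theorem~\ref{A}]
Intersect the kernels of the maps $tw$, over all words $w$ of length at most $\ell$. This gives a decreasing sequence of graded subspaces of $V$. It is constant as soon as two consecutive terms agree, hence for $\ell\ge\dim_kV$. Its limit is the largest subrepresentation contained in $\Ker t$.

Collect the maps $tw$, for words of length at most $\dim_kV$ starting at $i$, into a $k$-linear map $\beta_i(x)\colon V_i\to A_i$. The vector space $A_i$ is independent of $x$. The $k_i$-module $P_i=\Hom_k(k_i,A_i)$ is free, and
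\[
\iota_i(x)\colon V_i\to P_i,\qquad v\mapsto\big(a\mapsto\beta_i(x)(av)\big)
\]
is $k_i$-linear, with the same kernel as $\beta_i(x)$. We obtain a morphism of affine spaces $\iota\colon\bR\to\prod_i\Hom_{k_i}(V_i,P_i)$ with $\iota(gx)=\iota(x)g^{-1}$. The stable locus is the preimage of the locus of injective maps.

The injective maps form a Zariski-locally trivial principal $G$-bundle over $\Gamma=\prod_i\Gr(r_i,P_i)$. Over a standard affine chart of $\Gamma$ it has a slice $\Sigma$, defined by setting a maximal square submatrix of each map equal to the identity. The part of $\bR^\st$ above this chart is then isomorphic to $G\times\iota^{-1}(\Sigma)$, and $\iota^{-1}(\Sigma)$ is closed in $\bR$. These slices glue to a quotient $\bR^\st/G$ which is affine and of finite type over $\Gamma$. It is therefore quasi-projective, and it is smooth because $\bR^\st$ is.

Invariant closed subvarieties descend to closed subvarieties. Finally, the action is free, so $\mu$ is smooth on $\bR^\st$ and $\fM_\br$ is a smooth symplectic reduction.
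\end{proof}

\subsection{Tensor product varieties}

\begin{definition}\label{D:T}
A point $x$ is \emph{ordered} if $t^bws^a=0$ for all words $w$ and all $a\le b$. Let $B_\br=B_\br(\bff^1,\dots,\bff^n)$ be the set of crystal components in $\bR_\br$ which meet the stable locus and consist of ordered points. Put
\[
B=\bigsqcup_\br B_\br,\qquad\fT_\br=\bigcup_{Z\in B_\br}Z^\st/G,\qquad\cH=\bigoplus_\br\Htop(\fT_\br,\Z).
\]
\end{definition}

The group $\cH$ is free on the classes $[Z]$ of $Z^\st/G$, for $Z\in B$. We set $[Z]=0$ if $Z$ has no stable point, or if $Z=0$. For $n=1$ every E-filtered point is ordered, so $\fT_\br=\fL_\br$. We allow $n=0$. In that case $\fM_{\mathbf 0}$ is a point and all other $\fM_\br$ are empty.

For $i\in I$, the maps $tws$ are the same for $x$ and $K_i(x)$, and stability passes from $x$ to $K_i(x)$. Hence Lemma~\ref{L:eta} gives
\begin{equation}\label{eq:etaB}
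\eta_i^c(Y)\in B\iff Y\in B\text{ and }\eta_i^c(Y)\text{ has a stable point.}
\end{equation}

\begin{lemma}\label{L:count}
The cardinality of $B_\br$ is at least the multiplicity of the weight $\lambda-\sum_ir_i\alpha_i$ in $L(\lambda^n)\otimes\dots\otimes L(\lambda^1)$.
\end{lemma}

\begin{proof}
The case $n=0$ is clear, and $n=1$ follows from \cite[Thm.~B]{HJV26}. By induction it suffices to construct an injection
\[
\bigsqcup_{\br'+\br''=\br}B_{\br'}(\bff^1,\dots,\bff^{n-1})\times B_{\br''}(\bff^n)\hookrightarrow B_\br.
\]
Take a pair $Z'\subset\bR'$, $Z''\subset\bR''$ on the left. Write $V=V'\oplus V''$ and $W=W'\oplus W^n$. Consider the points $x\in\mu^{-1}(0)$ which preserve $V'\oplus W'$ and induce $x'\in Z'$ on it and $x''\in Z''$ on the quotient. The off-diagonal block of $x$ lies in a space of dimension $\frac12(\dim\bR-\dim\bR'-\dim\bR'')$. The moment map imposes $u=\sum_im_ir_i'r_i''$ homogeneous linear equations on it.

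Restrict $(x',x'')$ to an invariant dense open set where these equations have constant rank, and where $x',x''$ are stable, E-filtered and lie on no other crystal component. The points $x$ then form an irreducible variety $\mathcal E$ of dimension at least $\frac12\dim\bR-u$.

These points are E-filtered and stable, since both properties pass to extensions. They are also ordered: $t^bws^a$ is computed in the subrepresentation if $a<n$, and in the quotient if $a=b=n$. Since $x''$ is stable, $V'$ is the largest subrepresentation of $V$ inside $\Ker t^n$. So $G\times^P\mathcal E\to\bR$ is injective, where $P$ is the stabiliser of $V'$. As $\dim G/P=u$, Proposition~\ref{P:GLS} shows that $\overline{G\cdot\mathcal E}\in B_\br$.

Finally, $x$ determines $x'$ and $x''$ up to isomorphism. Different pairs thus give disjoint constructible sets $G\cdot\mathcal E$, which have different closures.
\end{proof}

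\section{Prerequisites on characteristic cycles}

Here we recall the microlocal description of constructible functions and deduce an estimate for non-proper integration.

For a smooth variety $X$, let $\CF(X)$ be the group of $\Z$-valued constructible functions. All integrals are taken with respect to the Euler characteristic, and they satisfy Fubini's theorem. The characteristic cycle $\CC$ is an isomorphism from $\CF(X)$ to the group of conic lagrangian cycles in $T^*X$ \cite[Ch.~IX]{KS90}. For a closed irreducible $A\subset X$, it sends the local Euler obstruction of $A$ to $(-1)^{\dim A}[T_A^*X]$, where $T_A^*X$ is the conormal variety. We write $\Ss(\phi)$ for the support of $\CC(\phi)$. We use the following facts.

\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Pullback along a smooth map $g\colon X'\to X$ of relative dimension $d$ replaces $[T_A^*X]$ by $(-1)^d[T^*_{g^{-1}A}X']$. Extension by zero along a closed embedding $X\subset X'$ of smooth varieties replaces $[T_A^*X]$ by $[T_A^*X']$.
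\item\label{P2} If $P$ is smooth and projective and $\phi\in\CF(X\times P)$, then $\Ss(\int_P\phi)$ lies in the projection of $\Ss(\phi)$ to $T^*X$ \cite[Prop.~9.4.2]{KS90}.
\item\label{P3} Let $g$ be a regular function on $X$ and $\phi\in\CF(\{g\ne0\})$. The extension of $\phi$ by zero has characteristic cycle $\lim_{z\to0}(\CC(\phi)+z\,d\log g)$, where the sum denotes fibrewise translation \cite[Thm.~3.2]{Gin86}.
\item\label{P4} Let $R$ be a vector space and let $\phi\in\CF(X\times R)$ be invariant under scaling $R$. Define $\Phi\phi\in\CF(X\times R^*)$ by
\[
\Phi\phi(x,\xi)=\int_{\xi(y)=0}\phi(x,y)-\int_{\xi(y)=1}\phi(x,y).
\]
Then $\CC(\Phi\phi)=(-1)^{\dim R}\CC(\phi)$ under the identification $(y,\xi)\mapsto(\xi,-y)$ of $T^*R$ with $T^*R^*$. This is the invariance of characteristic cycles under the Fourier--Sato transform \cite[Cor.~7.25]{Bry86}.
\end{enumerate}

\begin{lemma}\label{L:nonproper}
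Let $P$ be smooth and quasi-projective, $S\subset T^*X$ closed, and $\phi\in\CF(X\times P)$. If $\Ss(\phi)\subset S\times T^*P$, then $\Ss(\int_P\phi)\subset S$.
\end{lemma}

\begin{proof}
Choose a smooth projective compactification $\overline P$ whose boundary is a divisor. A local equation $g$ of the boundary does not depend on the point of $X$. So translation by $z\,d\log g$ does not change the component in $T^*X$. By \ref{P3}, the extension of $\phi$ by zero has its characteristic cycle in the closed set $S\times T^*\overline P$. Now apply \ref{P2}.
\end{proof}

\section{Hecke operators on lagrangian cycles}

In this section we prove Theorem~\ref{B}~i). We begin with the local model at one vertex.

\subsection{Radon transforms on jet Grassmannians}

Let $\tV$ be a free $\C[\epsilon]/(\epsilon^m)$-module of rank $N$, let $X$ be a smooth variety, and put $Y_d=X\times\Gr(d,\tV)$. Define operators on $\bigoplus_d\CF(Y_d)$ by
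\[
\mathsf e\phi(x,U)=\int_{U'\supset U}\phi(x,U'),\qquad
\mathsf f\phi(x,U)=\int_{U'\subset U}\phi(x,U'),
\]
where $U'$ is free and its rank differs from that of $U$ by one.

\begin{lemma}\label{L:sl2}
On $\CF(Y_d)$ we have $\mathsf{ef}-\mathsf{fe}=N-2d$.
\end{lemma}

\begin{proof}
Both products are integral operators. The kernel of $\mathsf{ef}$ at $(U,U')$ is the Euler characteristic of the space of free submodules of rank $d+1$ containing $U+U'$. For $\mathsf{fe}$ one takes those of rank $d-1$ inside $U\cap U'$. If $U=U'$, these numbers are $N-d$ and $d$.

If $U\ne U'$, the map $g\colon U'\to\tV/U$ is non-zero. The first space consists of the free rank one submodules containing $\Ima g$. By duality, the second consists of those containing the image of the transpose of $g$. The two maps have the same non-zero Smith invariants. If there are at least two, both spaces are empty. If there is only one, say $\epsilon^a$, the image is spanned by $\epsilon^ae_1$ in some basis $(e_p)$. The free rank one submodules containing it are spanned by the vectors $e_1+w$ with $w\in\epsilon^{m-a}\langle e_2,e_3,\dots\rangle$. So both spaces are affine spaces. In either case the two kernels agree.
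\end{proof}

Let $K=\GL(\tV)$, with Lie algebra $\mathfrak k$. For each $d$, let $\nu\colon T^*Y_d\to T^*X\times\mathfrak k^*$ be the product of the identity of $T^*X$ and the moment map of $K$.

\begin{lemma}\label{L:local}
Let $S\subset T^*X\times\mathfrak k^*$ be closed. If $\Ss(\phi)\subset\nu^{-1}(S)$, then the same holds for $\mathsf e\phi$ and $\mathsf f\phi$.
\end{lemma}

\begin{proof}
Let $\phi\in\CF(Y_d)$, and let $\psi\in\CF(Y_{d'})$ be $\mathsf e\phi$ or $\mathsf f\phi$. Fix $U_0\in\Gr(d',\tV)$, and let $P\subset\Gr(d,\tV)$ be the jet Grassmannian of submodules incident to $U_0$. Since $K$ acts transitively on jet Grassmannians, the maps
\begin{align*}
a&\colon X\times K\times P\to Y_d,&(x,g,U)&\mapsto(x,gU),\\
b&\colon X\times K\to Y_{d'},&(x,g)&\mapsto(x,gU_0)
\end{align*}
are smooth, and $b$ is surjective. We have $b^*\psi=\int_Pa^*\phi$.

Trivialise $T^*K=K\times\mathfrak k^*$ by right translations. Then the pullback of a covector $\zeta$ by $a$ or $b$ has component $\nu(\zeta)$ in $T^*X\times\mathfrak k^*$. By \ref{P1}, $\Ss(a^*\phi)\subset(S\times K)\times T^*P$. Lemma~\ref{L:nonproper} gives $\Ss(b^*\psi)\subset S\times K$. Applying \ref{P1} to $b$ gives the claim.
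\end{proof}

\subsection{Definition of the operators}

Let $T$ be the torus of rescalings $x_h\mapsto z_hx_h$ for which $z_hz_{\bar h}$ is independent of $h$. The group $\cZ_\br$ is free on the closed irreducible $T$-invariant lagrangians of $\fM_\br$. By taking preimages and closures, we identify these with the closed irreducible $G\times T$-invariant lagrangians of $\bR$ which meet $\bR^\st$. Such lagrangians lie in $\mu^{-1}(0)$ automatically. The connected group $G\times T$ preserves each crystal component, so $\rho\colon\cZ\to\cH$ is the projection onto the span of the basis elements in $B$.

An \emph{orientation} $\Omega$ is a choice of one arrow from each pair $\{h,\bar h\}$, including the framing pairs. Put $R_\Omega=\bigoplus_{h\in\Omega}R_h$, so that $\omega$ identifies $\bR$ with $T^*R_\Omega$. Let $\Omega_0$ consist of the arrows of $Q$ and the arrows $i\to i'$.

Let $\cC_\Omega$ be the sum over $\br$ of the groups of constructible functions on $R_\Omega$ which are invariant under $G$ and under scaling each arrow. Define
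\[
\cc_\Omega\colon\cC_\Omega\to\cZ,\qquad
\cc_\Omega(\phi)=(-1)^{\sum_{h\in\Omega\setminus\Omega_0}\dim R_h}\,\CC(\phi)|_{\bR^\st}.
\]
This map is surjective, as $\CC$ is an equivariant isomorphism. Suppose $\Omega'$ is obtained by reversing $h\in\Omega$. By \ref{P4}, the Fourier transform $\Phi_h\colon\cC_\Omega\to\cC_{\Omega'}$ along $R_h$ satisfies
\begin{equation}\label{eq:Fourier}
\cc_{\Omega'}\circ\Phi_h=\cc_\Omega.
\end{equation}
Indeed, our identification of the two cotangent bundles differs from that of \ref{P4} by an element of $T$.

For $i\in I$ and $c\ge0$, define an operator on $\cC_\Omega$ raising the rank by $c\alpha_i$:
\[
\sF_i^{(c)}\phi(x)=\int_U\phi(x|_U).
\]
Here $U\subset V_i$ runs over the free submodules of corank $c$ containing the images of all arrows of $\Omega$ which end at $i$. The point $x|_U$ is the restriction of $x$ obtained by replacing $V_i$ by $U$. Put $\sF_i=\sF_i^{(1)}$. Complete flags of free submodules of $k_i^c$ have Euler characteristic $c!$, so $\sF_i^c=c!\,\sF_i^{(c)}$.

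\begin{lemma}\label{L:FourierF}
The operator $\sF_i$ commutes with every $\Phi_h$.
\end{lemma}

\begin{proof}
By Fubini's theorem we may fix $U$ and compare the integrands. There is nothing to check unless $h$ joins $i$ to some $j$. The restriction $p\colon\Hom(V_i,V_j)\to\Hom(U,V_j)$ and the inclusion $q\colon\Hom(V_j,U)\to\Hom(V_j,V_i)$ are transposes of each other. The integrand is formed by pullback along $p$ in one orientation, and by extension by zero along $q$ in the other.

The transform $\Phi$ exchanges these two operations. For an extension by zero, this is immediate from the formula in \ref{P4}. For a pullback, the two integrals cancel if $\xi$ is non-zero on $\Ker p$. Otherwise they descend along $p$, whose fibres are affine spaces.
\end{proof}

Now suppose that $i$ is a source of $\Omega$. Then $R_\Omega=X\times\Hom_{k_i}(V_i,\tV_i)$, where $X$ collects the arrows not incident to $i$. Let $R_\Omega^i$ be the open set where $\xout$ is injective. It is a principal $\GL(V_i)$-bundle over $X\times\Gr(r_i,\tV_i)$. So $\phi\in\cC_\Omega$ induces a function $\bar\phi$ on the latter space. All stable points lie over $R_\Omega^i$, hence $\cc_\Omega(\phi)$ depends only on $\bar\phi$.

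We have $\overline{\sF_i\phi}=\mathsf f\bar\phi$. Define $\sE_i\phi\in\cC_\Omega$ by $\overline{\sE_i\phi}=\mathsf e\bar\phi$, with value zero outside $R_\Omega^i$.

\begin{proposition}\label{P:operators}
There are unique operators $E_i,F_i$ on $\cZ$ such that $F_i\cc_\Omega=\cc_\Omega\sF_i$ for every $\Omega$, and $E_i\cc_\Omega=\cc_\Omega\sE_i$ for every $\Omega$ in which $i$ is a source.
\end{proposition}

\begin{proof}
Fix $\Omega$ in which $i$ is a source. We must show that $\sE_i$ and $\sF_i$ preserve $\Ker\cc_\Omega$.

Take $\tV=\tV_i$ in Lemma~\ref{L:local}, and identify $\mathfrak k^*$ with $\End_{k_i}(\tV_i)$ by the trace pairing. Let $S$ be the set of $(\xi,A)\in T^*X\times\End_{k_i}(\tV_i)$ with the following property: some non-zero family of submodules $(N_j)_{j\ne i}$, zero at the framing vertices, is preserved by $\xi$ and satisfies $A\widetilde N_i\subset\widetilde N_i$. Families of submodules of given dimensions form a projective variety, so $S$ is closed. It does not depend on $r_i$.

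Let $x\in\bR$ have component $\xi\in T^*X$, and suppose $\xout$ is injective. We claim that
\[
x\text{ is unstable}\iff(\xi,\xout\xin)\in S.
\]
Suppose $(N_j)$ destabilises $x$. By \eqref{eq:sub}, $\xout\xin$ preserves $\widetilde N_i$. Moreover some $N_j$ with $j\ne i$ is non-zero, since $N_i$ embeds in $\widetilde N_i$. Conversely, a family as in the definition of $S$ destabilises $x$ once we add $N_i=\xin(\widetilde N_i)$. This proves the claim.

The moment map of $\GL(\tV_i)$ on $T^*R_\Omega^i$ is $\xout\xin$. By the claim and \ref{P1}, $\cc_\Omega(\phi)=0$ if and only if $\Ss(\bar\phi)\subset\nu^{-1}(S)$. Lemma~\ref{L:local} shows that $\sE_i$ and $\sF_i$ preserve this condition, so they descend to $\cZ$.

The formula for $F_i$ in other orientations follows from \eqref{eq:Fourier} and Lemma~\ref{L:FourierF}. For $E_i$ we only need to reverse arrows $h$ not incident to $i$. Such $\Phi_h$ commute with $\sE_i$ by Fubini's theorem.
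\end{proof}

\subsection{The Kac--Moody relations}

\begin{proof}[Proof of Theorem~\ref{B}~i)]
Let the Cartan subalgebra act on $\cZ_\br$ by $\lambda-\sum_jr_j\alpha_j$. Then $E_i$ and $F_i$ have weights $\alpha_i$ and $-\alpha_i$. We compute commutators in an orientation where $i$ is a source. Lemma~\ref{L:sl2} and \eqref{eq:weight} give $[E_i,F_i]=h_i$.

Let $j\neq i$ and $(x,U)\in X\times\Gr(r_i,\tV_i)$. Consider the pairs $(V_j',U')$ such that:
\begin{itemize}[nosep]
\item $V_j'\subset V_j$ is free of corank one and contains the images of the arrows of $x$ ending at $j$;
\item $U'$ is free of rank $r_i+1$ and $U\subset U'\subset\tV_i'$, where $\tV_i'$ is formed using $V_j'$.
\end{itemize}
Both $\overline{\sE_i\sF_j\phi}(x,U)$ and $\overline{\sF_j\sE_i\phi}(x,U)$ are the integral of $\bar\phi(x|_{V_j'},U')$ over these pairs. Hence $[E_i,F_j]=0$.

Call an \emph{$i$-string} the sum of the spaces $\cZ_\br\otimes\C$ in which all $r_j$ with $j\neq i$ are fixed. Since $\cZ_\br=0$ unless $0\le r_i\le\tilde r_i$, the operators $E_i$ and $F_i$ are nilpotent on each $i$-string. Thus $\ad F_i$ is nilpotent on the $\mathfrak{sl}_2$-module of linear maps between two $i$-strings. A highest-weight vector $A$ in this module generates a finite-dimensional submodule. So for $\ell\ge0$,
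\begin{equation}\label{eq:string}
[E_i,A]=0\ \text{ and }\ [h_i,A]=\ell A\quad\Longrightarrow\quad(\ad F_i)^{\ell+1}A=0.
\end{equation}
Taking $A=F_j$ and $\ell=-c_{ij}$ gives the Serre relations for the $F_i$. The same argument with lowest-weight vectors gives those for the $E_i$. By \cite[Thm.~9.11]{Kac90} we obtain a $\g$-module, which is integrable.

Finally, $\sF_i^c=c!\,\sF_i^{(c)}$, and the same count of flags shows that $\sE_i^c$ is divisible by $c!$. So the divided powers preserve $\cZ$.
\end{proof}

\section{Geometric construction of representations}

We now compare $\cZ$ with $\cH$ and complete the proofs of Theorems~\ref{B} and~\ref{Cthm}. Let $\cH^{i,c}\subset\cH$ be the span of the classes $[Z]$ with $\varepsilon_i(Z)\ge c$.

\subsection{Leading terms}

\begin{proposition}\label{P:leading}
Let $v=\sum_Yv_Y[Y]\in\cZ_\br$, $i\in I$ and $c\geq0$. Then
\[
\rho(F_i^{(c)}v)\equiv\pm\sum_{Y\in B_\br,\ \varepsilon_i(Y)=0}v_Y[\eta_i^cY]\pmod{\cH^{i,c+1}}.
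\]
In particular, this residue class depends only on $\rho(v)$, the sign being independent of $v$.
\end{proposition}

\begin{proof}
Choose $\Omega$ in which $i$ is a sink, and choose $\phi\in\cC_\Omega$ with $\cc_\Omega(\phi)=v$ whose characteristic cycle has no other components. Put $d=r_i$, and let $V_i$ have rank $d+c$. Then $\psi=\sF_i^{(c)}\phi$ is a function of $(x,y)\in X\times\Hom_{k_i}(\tV_i,V_i)$, where $X$ again collects the other arrows. Consider
\[
C=\{\dim_\C\Ima y\le m_id\},\qquad O=\{\operatorname{rank}(y\bmod\epsilon)\ge d\},\qquad D=C\cap O.
\]
The set $C$ is closed and contains the support of $\psi$, and $O$ is open. The set $D$ is the locus where $\Ima y$ is free of rank $d$. It is smooth, being the product of $X$ and an orbit of $\GL(\tV_i)\times\GL(V_i)$.

Over $C\setminus D$, the module $\fac_i$ has dimension at least $m_ic$ and is not free of rank $c$. By Proposition~\ref{P:GLS}, a crystal component lying over $C\setminus D$ therefore has $\varepsilon_i>c$. It remains to compute $\CC(\psi|_O)$.

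Fix a free submodule $U\subset V_i$ of rank $d$. View $\phi$ as a function on $X\times\Hom_{k_i}(\tV_i,U)$, and let $D_0$ be the open subset where $y$ maps onto $U$. Taking the kernel of $y$ gives smooth maps with connected fibres
\[
D_0\overset{\kappa_0}{\longrightarrow}X\times\Gr(\tilde r_i-d,\tV_i)\overset{\kappa}{\longleftarrow}D.
\]
On $D$, the integral defining $\psi$ is over the single point $\Ima y$. So $\phi|_{D_0}$ and $\psi|_D$ are pullbacks of the same function. By \ref{P1}, $\CC(\psi|_O)$ is obtained from $\CC(\phi|_{D_0})$ by replacing the conormal variety of each $\kappa_0^{-1}(A)$ by that of $\kappa^{-1}(A)$, and multiplying by $(-1)^{\dim D-\dim D_0}$.

The components of $\CC(\phi|_{D_0})$ are the components $Y$ of $v$ on which $\fac_i$ vanishes generically. Suppose $Y$ is the conormal variety of $\kappa_0^{-1}(A)$. The fibres of $\kappa$ are $\GL(V_i)$-orbits. Hence, at a smooth point of $\kappa_0^{-1}(A)$, the tangent space of $\kappa^{-1}(A)$ is the sum of the tangent spaces of $\kappa_0^{-1}(A)$ and of the orbit. A covector $\zeta\in\bR$ kills the second summand exactly when $\mu(\zeta)_i=0$. It kills the first exactly when its restriction $K_i(\zeta)$ lies in $Y$.

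The conormal variety of $\kappa^{-1}(A)$ is thus contained in $\eta_i^c(Y)$. By Lemma~\ref{L:eta}, they are equal. We conclude by \eqref{eq:etaB}.
\end{proof}

\subsection{Adding a framing}

Let $n\ge1$, and write $\cZ',B',\rho'$ for the objects attached to $(\bff^1,\dots,\bff^{n-1})$. For a basis element $Y$ of $\cZ'$, put
\[
\Theta Y=Y\times\{s^n\text{ arbitrary},\ t^n=0\}.
\]
A point of $\Theta Y$ is stable exactly when its projection to $Y$ is. This defines a linear map $\Theta\colon\cZ'\to\cZ$ of weight $\lambda^n$.

\begin{lemma}\label{L:Theta}
The map $\Theta$ commutes with every $E_i$, and $\rho\Theta=\Theta\rho'$. If $Z\in B$ has $\varepsilon_i(Z)=0$ for all $i\in I$, then $Z=\Theta Y$ for some $Y\in B'$.
\end{lemma}

\begin{proof}
Choose $\Omega$ containing all the arrows $j\to j'$ and having $i$ as a source. By \ref{P1}, $\Theta$ is induced by extension by zero from $\{t^n=0\}$. This commutes with $\sE_i$, because $t^n$ vanishes on $U$ whenever it vanishes on some $U'\supset U$.

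On $\{t^n=0\}$, forgetting $s^n$ is the operation $K_{\infty_n}$. A point there is ordered if and only if its image is, and it is E-filtered if its image is. Hence $\Theta B'\subset B$. Conversely, let $Z\in B$ lie in $\{t^n=0\}$, and let $Y$ be the closure of its projection. By Proposition~\ref{P:GLS}, E-filtered points are dense in $Y$. The dimension bound then gives $Y\in B'$ and $Z=\Theta Y$. In particular $\rho\Theta=\Theta\rho'$.

Finally, suppose $\varepsilon_i(Z)=0$ for all $i\in I$, and take a general $x\in Z$. Let $V'\subset V$ be the subrepresentation generated by $\Ima s$. All incoming maps of $V/V'$ are surjective. Words with sufficiently many arrows act by zero, since $x$ is E-filtered. Therefore $V'=V$. As $x$ is ordered, this gives $t^n=0$, and the previous paragraph applies.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{Cthm} and of Theorem~\ref{B}~ii), iii)]
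Put $\mathbb L_n=L_\Z(\lambda^n)\otimes\dots\otimes L_\Z(\lambda^1)$. By induction on $n$, we construct an equivariant map $\Psi_n\colon\mathbb L_n\to\cZ$ such that $\rho\Psi_n$ is bijective. For $n=0$ we send $1\in\Z$ to $[\fM_{\mathbf 0}]$.

\emph{Construction.} In the $\g$-module $\Hom_\C(\cZ'\otimes\C,\cZ\otimes\C)$, the vector $\Theta$ has weight $\lambda^n$ and is killed by every $E_i$. It maps $i$-strings to $i$-strings, so $(\ad F_i)^{f_i^n+1}\Theta=0$ as in \eqref{eq:string}. By \cite[Cor.~10.4]{Kac90}, there is a $\g$-homomorphism from $L(\lambda^n)$ to this module sending $v_{\lambda^n}$ to $\Theta$. We obtain a $\g$-homomorphism $\Psi_n$ on $\mathbb L_n\otimes\C$ with
\[
\Psi_n(v_{\lambda^n}\otimes u)=\Theta\Psi_{n-1}(u).
\]
The coproduct of $F_i^{(c)}$ is $\sum_aF_i^{(a)}\otimes F_i^{(c-a)}$. Induction on the weight of the first factor therefore gives $\mathbb L_n=U_\Z^-(v_{\lambda^n}\otimes\mathbb L_{n-1})$. So $\mathcal V:=\Psi_n(\mathbb L_n)$ is contained in $\cZ$.

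\emph{Surjectivity.} We show that $[Z]\in\rho(\mathcal V)$ for all $Z\in B_\br$, by induction on $\sum_jr_j$. If $\varepsilon_i(Z)=0$ for all $i\in I$, this follows from Lemma~\ref{L:Theta} and the statement for $n-1$.

Otherwise fix $i$ with $c=\varepsilon_i(Z)>0$. By descending induction on $c\le r_i$, we may assume that the rank $\br$ part of $\cH^{i,c+1}$ lies in $\rho(\mathcal V)$. Write $Z=\eta_i^c(Y)$ with $Y\in B$, and choose $v\in\mathcal V$ of rank $\br-c\alpha_i$ with $\rho(v)=[Y]$. Proposition~\ref{P:leading} gives
\begin{equation}\label{eq:triangular}
\rho(F_i^{(c)}v)\equiv\pm[\eta_i^cY]\pmod{\cH^{i,c+1}}.
\end{equation}
Hence $[Z]\in\rho(\mathcal V)$.

\emph{Injectivity.} In each weight, $\rho\Psi_n$ is a surjection between free abelian groups of finite rank. By Lemma~\ref{L:count}, the rank of the target is at least that of the source. So $\rho\Psi_n$ is bijective, and $\Psi_n$ is injective. For $n=1$ we have $\Psi_1(v_\lambda)=[\fM_{\mathbf 0}]$, which proves Theorem~\ref{B}~ii).

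\emph{Crystal operators.} Let $\g$ act on $\cH\otimes\C$ through $\rho|_{\mathcal V}$. Proposition~\ref{P:leading} and descending induction on $c$ give
\[
\cH^{i,c}\otimes\C=F_i^c(\cH\otimes\C).
\]
Consequently $F_i\cH^{i,c+1}\subset\cH^{i,c+2}$ and $E_i\cH^{i,c+1}\subset\cH^{i,c}$.

Let $Z=\eta_i^c(Y)\in B$. By \eqref{eq:triangular}, $[Z]\equiv\pm F_i^{(c)}[Y]$ modulo $\cH^{i,c+1}$. Apply $F_i$, and use $F_iF_i^{(c)}=(c+1)F_i^{(c+1)}$ together with \eqref{eq:triangular} for $c+1$. This gives the first formula of Theorem~\ref{B}~iii). The second is vacuous for $c=0$. For $c\ge1$ it follows from
\[
E_iF_i^{(c)}[Y]=F_i^{(c)}E_i[Y]+(\varphi_i(Y)-c+1)F_i^{(c-1)}[Y]
\]
and $\varphi_i(Y)-c=\varphi_i(Z)$.
\end{proof}

\subsection{Examples}

We end with a non-symmetric computation and the two examples announced in the introduction. Let $\mathbf 1$ be the function with value $1$ in rank $\mathbf 0$.

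\begin{example}
Take $Q=(1\to2)$, $\bfm=\bff=\br=(1,2)$ and $\Omega=\Omega_0$. The arrow is a vector $A\in k_2^{\oplus2}$. The function $\sF_2\sF_1\sF_2\mathbf 1$ is the Euler characteristic of the space of free rank one submodules containing $A$. This space is a point if $\epsilon A\ne0$, an affine line if $\epsilon A=0\neq A$, and $T\mathbb P^1$ if $A=0$. So
\[
\sF_2\sF_1\sF_2\mathbf 1=1+1_{\{A=0\}}=\sF_1\sF_2^{(2)}\mathbf 1+\sF_2^{(2)}\sF_1\mathbf 1.
\]
Up to sign, the corresponding cycle is the sum of the two components of $\fL_\br$.
\end{example}

\begin{example}\label{E:nogo}
Let $Q$ have one vertex, of multiplicity $m\ge2$, and let $f=2$. Then $\fL_1=\Gr(1,W)$ is the zero section of $\fM_1=T^*\fL_1$. It is also the Hecke correspondence between $\fM_0$ and $\fM_1$. The usual convolution would compute $E[\fL_1]$ by pushing forward the self-intersection class of $\fL_1$. That class lies in $H_0^{\mathrm{BM}}(\fL_1)$, which vanishes because $\fL_1$ is connected and non-compact. So every linear pushforward gives $E[\fL_1]=0$, contradicting $EFv_\lambda=2v_\lambda$. Our operator gives $E[\fL_1]=(-1)^m\,2\,[\fM_0]$.
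\end{example}

\begin{example}\label{E:Kronecker}
Take two arrows $A_1,A_2\colon1\to2$, with $\bfm=\bff=\br=(2,2)$ and $\Omega=\Omega_0$. Work on the open set where $A_1$ is invertible and $M=A_1^{-1}A_2=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ has $b$ invertible. There, $\phi=\sF_1\sF_2\sF_1\sF_2\mathbf 1$ is the Euler characteristic of the space of $M$-invariant free rank one submodules. These are spanned by the vectors $(1,z)$ with
\[
(2bz+a-d)^2=\Delta:=(a-d)^2+4bc\quad\text{in }\C[\epsilon]/(\epsilon^2).
\]
Hence $\phi=2-2\cdot1_{\{\Delta\in(\epsilon)\}}+1_{\{\Delta=0\}}$. Since $\Delta$ is a submersion, the conormal variety $Y$ of the hypersurface $\{\Delta\in(\epsilon)\}$ has multiplicity $\pm2$ in $\CC(\phi)$. It meets the stable locus, since $t$ can be injective.

A general point of $Y$ is not E-filtered. Indeed, an E-filtration would give a locally free subrepresentation of $V$ of total rank two. Rank $(2,0)$ is excluded because $A_1$ is invertible. Rank $(1,1)$ is excluded because $\Delta$ is not a square. Rank $(0,2)$ is excluded because the conormal vector, which gives the arrows $2\to1$, is non-zero. Thus the cycle $F_1F_2F_1F_2[\fM_{\mathbf 0}]$ is not supported on $\fL_\br$, and the map $\rho$ cannot be omitted from Theorem~\ref{B}.
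\end{example}

\end{document}
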